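# Exact Conformal Field Theories for the Superstring in Ramond-Ramond Null Wave Backgrounds

Claude

*Autonomous unpublished manuscript*

The pure spinor superstring is quantized in every constant-dilaton Type II background with vanishing curvature invariants and aligned null fluxes. These backgrounds include Ramond-Ramond pp-waves with arbitrary profiles, and they need not have any supersymmetry or a null Killing vector. With local counterterms, the worldsheet theory is proven to be conformally invariant and BRST invariant to all orders in perturbation theory.

## 1. Introduction

Few backgrounds with Ramond-Ramond (R-R) flux are known to have an exact worldsheet description. The basic example is the maximally supersymmetric plane wave [1], whose light-cone Green-Schwarz action is quadratic [2]. Using the pure spinor formalism [3], Berkovits [4] wrote a covariant action for this background, checked its BRST invariance classically, and proved its conformal invariance to all orders in $\alpha'$.

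Berkovits and Maldacena [5] then used the U(4) formalism to obtain exact superconformal field theories for the supersymmetric pp-waves of [6], and Bonelli [7] found further supersymmetric families. The maximally supersymmetric wave has also been treated in semi-light-cone gauge [8] and in superstring field theory [9]. For $AdS_5\times S^5$, all-order conformal and BRST invariance was derived in [10] using the isometries of that background.

Spacetime arguments suggest that many more waves are exact. Following the work of [11], Russo and Tseytlin [12] argued from the effective action that pp-waves with non-constant R-R flux are uncorrected, and showed that their light-cone actions are finite. A still larger class consists of the spacetimes whose scalar curvature invariants all vanish. These were argued to be exact with NS-NS fields in [13,14], and the corresponding statement with R-R flux was left as an expectation in [14].

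In this paper, a covariant worldsheet theory will be constructed for every constant-dilaton background in this larger class. These backgrounds will be called null waves. They may carry any null NS-NS and R-R fluxes of Type IIA or Type IIB supergravity, with arbitrary dependence on retarded time and on the transverse coordinates. *It will be proven that the supergravity equations suffice for conformal invariance and BRST invariance, to all orders in $\alpha'$ and in the amplitude of the wave, with counterterms that are local in the background fields.* The plane wave of [4] is the simplest case.

The method is the inductive renormalization of Epstein and Glaser [16], with BRST invariance imposed through descent equations as in [17]. Cohomology was used to remove pure spinor anomalies in [10] and to study obstructions to deforming flat space in [18]. Boost weight was used to truncate the string field equations of the plane wave in [9]. The new step is to show that the worldsheet anomalies, at all orders in $\theta$, reduce locally to components whose boost weight is at most two.

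Section 2 explains why the earlier arguments do not cover null waves. Section 3 describes the backgrounds, and section 4 defines the worldsheet theory and states its Ward identities. The required BRST cohomology is computed in section 5, and the Ward identities are proven in section 6.

## 2. Limitations of the Earlier Arguments

The proof in [4] has two steps. A truncated action is shown to be quadratic in the propagating variables, so that only one-loop diagrams contribute. The remaining terms are then fixed by the isometries, including all the supersymmetries. The first step fails when the flux depends on the transverse coordinates, and the second fails when supersymmetry is broken. The proofs in [5,7] allow non-constant flux, but they rely on the special superspace couplings of supersymmetric backgrounds.

The light-cone argument of [12] needs no supersymmetry, but it uses a covariantly constant null vector. A general null wave has no null Killing vector at all [14].

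The spacetime arguments use the fact that every field strength of the wave has positive boost weight, whereas a two-index tensor has boost weight at most two. This counting does not carry over directly to the worldsheet. Each of $\theta$ and $\bar\theta$ has eight components of boost weight $\frac12$ and conformal weight zero, so a marginal operator can have boost weight ten. Lorentz covariance therefore allows divergences up to tenth order in the flux, with any number of loops. These terms will be controlled by BRST invariance, which must itself be established at the quantum level.

## 3. Null Wave Backgrounds with R-R Flux

Consider a region of Minkowski space foliated by null hyperplanes, which are labeled by $u$ and need not be parallel. All statements about spacetime will be local. Choose a Lorentz frame $(\ell,\tilde\ell,\hat y_i)$, $i=1$ to 8, depending only on $u$, where $\ell$ is the null normal and $\ell\cdot\tilde\ell=1$. Define coordinates by

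$$x=x_0(u)+v\,\ell(u)+y^i\hat y_i(u).\tag{3.1}$$

The function $\rho=\ell\cdot\partial_ux$ is independent of $v$ and at most linear in $y$. The Cartesian gradient is

$$\partial_m=\tilde\ell_m\partial_v+\hat y_{im}\partial_i+\rho^{-1}\ell_m(\partial_u-b^i\partial_i-b\,\partial_v),\tag{3.2}$$

where $b^i=\hat y_i\cdot\partial_ux$ and $b=\tilde\ell\cdot\partial_ux$ are at most linear in $v$.

Assign boost weights $(1,-1,0)$ to $(\ell,\tilde\ell,\hat y_i)$, weights $\pm\frac12$ to the associated spinor frame, and weight $-1$ to $v$. A field will be said to have *boost order $r$* if it is a finite sum of terms $f(u,y)\,v^j\times$(frame monomial), each of total weight at least $r$. This is a version of the balanced tensors of [19].

Boost orders add under products and are unchanged by contraction with invariant tensors. They are also preserved by (3.2), since $\partial_u$ acts on the frame by a Lorentz generator and lowers the weight by at most one. Finally, a field of boost order $r$ vanishes if its Lorentz representation has no weight as large as $r$. In particular:

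- scalars of boost order one vanish;
- vectors, forms and bispinors of boost order two vanish;
- a two-index tensor of boost order two equals $f(u,y)\ell_m\ell_n$, and one of boost order three vanishes.

A *null wave* is a bosonic solution of Type II supergravity with constant dilaton in which $h=G-\eta$, the two-form $B$, and the R-R field strengths have boost order one. Explicitly,

$$h=(\Phi+v\Psi)\,du^2+2C_i\,du\,dy^i,\qquad B=B_i\,du\wedge dy^i,\qquad F_p=du\wedge f_{p-1},\tag{3.3}$$

where $f_{p-1}$ is a form in the $dy^i$ and all coefficients are functions of $(u,y)$. Every Lorentzian metric with vanishing scalar curvature invariants is locally of this form [15]. Indeed, the general such metric, given in equations (2)-(6) of [14], is flat when its free functions are set to zero, and these functions correspond to $\Phi$, $\Psi$ and $C_i$.

It follows from (3.2) that

$$\Box\big(f(u,y)\,\ell_m\cdots\ell_n\big)=\rho^{-1}\partial_i\partial_i(\rho f)\,\ell_m\cdots\ell_n,\tag{3.4}$$

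so $\Box$ can be inverted on such fields by solving a transverse Poisson equation. The divergences of $h$ and $B$ have the form $f\ell_n$. A diffeomorphism or gauge transformation with parameter $\xi(u,y)\ell_m$ preserves (3.3) and shifts the corresponding divergence by $\Box(\xi\ell_n)$. So one can choose a gauge in which $E=h+B$ satisfies $\partial^mE_{mn}=\partial^nE_{mn}=0$.

By the above rules, the dilaton equation is empty, and the equations for $B$ and for the R-R bispinor $F^{\alpha\bar\beta}$ are the linear equations of flat space. The only nonlinear equation is

$$R_{mn}-\tfrac14H_{mpq}H_n{}^{pq}=\Theta_{mn},\qquad \Theta_{mn}=\tfrac14\gamma_{m\alpha\beta}\gamma_{n\bar\alpha\bar\beta}F^{\alpha\bar\alpha}F^{\beta\bar\beta},\tag{3.5}$$

where the expression for the R-R stress tensor $\Theta_{mn}$ fixes the normalization of $F$.

It will be useful to write (3.5) in factorized form. Let $a_m\bar a_n$ stand for $E_{mn}$ and let $\chi^\alpha\bar\chi^{\bar\beta}$ stand for $F^{\alpha\bar\beta}$, where $\chi$ and $\bar\chi$ anticommute and the mixed products $a\bar\chi$ and $\chi\bar a$ are zero. In a quadratic expression, label the two fields by 1 and 2, and denote the derivatives acting on them by $k_1$ and $k_2$. Define

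$$j_m=(a_1\cdot k_2)a_{2m}-(a_2\cdot k_1)a_{1m}+(a_1\cdot a_2)k_{1m}+\chi_1\gamma_m\chi_2,\qquad S_{mn}=j_m\bar j_n.\tag{3.6}$$

Then $S=S^{NS}-4\Theta$, where $S^{NS}$ comes from the first three terms $j^{(1)},j^{(2)},j^{(3)}$ of $j$.

Since $\det G=-1$ and $G^{-1}=\eta-h+h^2$ is divergence-free, the $x^m$ are harmonic coordinates. Bochner's formula gives $R^{mn}=\frac12G^{pq}\partial_p\partial_qG^{mn}-\Gamma^m_{pq}\Gamma^{npq}$, so (3.5) becomes

$$-\tfrac12\Box(h-h^2)_{mn}+\tfrac12E^{pq}\partial_p\partial_qE_{mn}-\Gamma^+_{mpq}\Gamma^+_n{}^{pq}=\Theta_{mn},\tag{3.7}$$

where $\Gamma^+_{mpq}=\frac12(\partial_pE_{mq}+\partial_qE_{pm}-\partial_mE_{pq})=\Gamma_{mpq}-\frac12H_{mpq}$.

In the quadratic terms, $m$ and $n$ can be exchanged, and $\Box=2k_1\cdot k_2$ because $\Box E$ has boost order two. Also, $k_2$ with a free index can be replaced by $-k_1$, since the difference is the gradient of a vanishing vector. Of the nine terms in $4\Gamma^+\Gamma^+$, two contain $k_1\cdot k_2$ and add up to $\Box(h^2-B^2)$. The other seven are $-j^{(a)}\bar j^{(b)}$ for all pairs $(a,b)$ except $(1,1)$ and $(2,2)$. Each of the two omitted products $j^{(a)}\bar j^{(a)}$ equals $E^{pq}\partial_p\partial_qE_{mn}$. Therefore

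$$4\Gamma^+\Gamma^+=\Box(h^2-B^2)+2E^{pq}\partial_p\partial_qE-S^{NS},$$

and (3.7), together with $\Box B=0$, is equivalent to

$$\Box\big(E_{mn}-\tfrac12E_{mp}E^p{}_n\big)=\tfrac12S_{mn}.\tag{3.8}$$

The same quadratic redefinition is familiar from the bosonic string [20].

Using (3.4), choose $K_{mn}=K(u,y)\ell_m\ell_n$ with $\Box K_{mn}=\frac12S_{mn}$, and write $E-\frac12E^2=e+K$. Since $S$ is unchanged when $E$ is replaced by $e$, from now on $a_m\bar a_n$ will stand for $e_{mn}$. A null wave is thus described by fields $e$ and $F$ of boost order one and $K$ of boost order two, satisfying

$$\Box e_{mn}=\partial^me_{mn}=\partial^ne_{mn}=0,\qquad \gamma^m\partial_mF=\partial_mF\gamma^m=0,\tag{3.9}$$

$$\Box K_{mn}=\tfrac12S_{mn}.\tag{3.10}$$

The fields $(\epsilon e,\epsilon F,\epsilon^2K)$ give a solution for every value of the amplitude $\epsilon$.

For parallel hyperplanes, $B=0$ and no $u$ dependence, the metric equations are $\Psi=-\partial_iC_i$, $\partial_j\partial_jC_i=0$ and

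$$\partial_i\partial_i\Phi=\tfrac12(\partial_iC_j-\partial_jC_i)^2+2C_i\partial_i\Psi-\Psi^2-2\Theta_{uu},$$

in agreement with [14]. For example, the five-form flux of [1] supports the metric

$$ds^2=2du\,dv+dy^idy^i-2g\,y_1y_2\,du\,dy_2+\Big[g\,vy_1+\frac{g^2}{12}(y_2^4-y_1^4)-\mu^2y^iy^i\Big]du^2\tag{3.11}$$

for any constant $g$. At $g=0$ this is the background of [4]. For $g\neq0$, $\Psi$ depends on $y$. By the appendix of [14], there is then no null or timelike Killing vector, and hence no supersymmetry.

## 4. Covariant Worldsheet Description of a Null Wave

The flat-space conventions will be those of [21], with $\alpha'=2$. The expansion in $\alpha'$ is then the formal expansion in derivatives of the background, with $F$ counted as one derivative. The left-moving OPEs include

$$x^m(z)x^n(0)\sim-\eta^{mn}\log|z|^2,\quad d_\alpha(z)f(0)\sim\frac{D_\alpha f}{z},\quad \Pi^m(z)f(0)\sim-\frac{\partial^mf}{z},\quad N^{mn}(z)\lambda(0)\sim\frac{\gamma^{mn}\lambda}{2z},$$

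and $Q$ is the sum of $\oint\lambda^\alpha d_\alpha$ and its right-moving counterpart. Local operators are functions of $x$ times polynomials in $\theta,d,\Pi,\lambda,N$, the ghost current $J$, the right-moving variables, and their derivatives. No inverse powers of $\lambda$ are allowed, so ghost numbers are non-negative.

An on-shell gluon $a_m$ in Lorenz gauge and a gluino $\chi$ define the operators [3,21]

$$V=\lambda^\alpha A_\alpha,\qquad U=\partial\theta^\alpha A_\alpha+\Pi^mA_m+d_\alpha W^\alpha+\tfrac12N^{mn}\mathcal F_{mn},\tag{4.1}$$

$$A_\alpha=\tfrac12a_m(\gamma^m\theta)_\alpha+\dots,\qquad A_m=a_m+\theta\gamma_m\chi+\dots,\qquad W=\chi-\tfrac12\partial_ma_n\gamma^{mn}\theta+\dots.\tag{4.2}$$

They are primaries of weights zero and one, and satisfy $QV=0$ and $QU=\partial V$. In the factorized notation of section 3, a solution of (3.9) therefore defines the inhomogeneous form

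$$\mathcal V\propto(V+dz\,U)(\bar V+d\bar z\,\bar U).\tag{4.3}$$

Its two-form part is normalized to be $-\frac1{2\pi}U\bar U\,d^2\sigma$, where $z=\sigma^1+i\sigma^2$. Exponentiating it shifts $\eta_{mn}$ by $e_{mn}$ in the action $\frac1{2\pi}\int d^2\sigma\,\eta_{mn}\partial x^m\bar\partial x^n$.

To treat conformal and BRST transformations together, introduce anticommuting parameters $c(z)$ and $\bar c(\bar z)$ for holomorphic and antiholomorphic vector fields. These are not dynamical variables. Define $Q_c$ on an operator-valued form at points $z_1,\dots,z_r$ as follows. Act with $\oint cT+\oint\bar c\bar T$ on a contour around all the points, subtract the Lie derivative along $(c,\bar c)$, and transform $c\to c\partial c$ and $\bar c\to\bar c\bar\partial\bar c$. Since $Q_c$ is a Lie algebra differential and $Q$ commutes with conformal transformations,

$$\mathbf D=Q+d+Q_c\tag{4.4}$$

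is a nilpotent derivation, where $d$ is the exterior derivative. It raises by one the *degree*, defined as the sum of ghost number, form degree and number of $c$'s and $\bar c$'s. The properties of (4.1) imply that $\mathbf D\mathcal V=0$.

When the curved-space action [22] is expanded around flat space, its linear term is given by $\mathcal V$. Its nonlinear terms and counterterms appear as contact terms in products of $\mathcal V$'s. So the renormalized theory is defined by inserting

$$Z=1+\sum_{r\geq1}\frac{\epsilon^r}{r!}\int Z_r(z_1,\dots,z_r)\tag{4.5}$$

in flat-space correlation functions. Here $Z_1=\mathcal V$, and $Z_r$ is a symmetric form of degree $2r$ which extends $\mathcal V(z_1)\cdots\mathcal V(z_r)$ to coincident points as a distribution. The field $K$ enters through a contact term in $Z_2$. Three conditions will be imposed.

1. *Factorization.* When the points in a subset $I$ are distinct from those in its complement $I'$, one has $Z_r=Z_IZ_{I'}$.
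2. *Power counting.* At each order in $\alpha'$, $Z_r$ is a finite sum of translation-invariant distributions, homogeneous up to logarithms, times operator-valued forms that have Taylor expansions at coincident points. It contains no undifferentiated $c$ or $\bar c$. Its left and right engineering weights vanish, where $dz$ has weight $-1$ and $\partial^jc$ has weight $j-1$.
3. *Spacetime locality.* At each order in $\alpha'$, the background enters through Lorentz-covariant polynomials in $e$, $F$, $K$ and their derivatives. They are of order $r$ in the fields, with $K$ counted twice, and so have boost order $r$.

The third condition forbids canceling an anomaly by solving a differential equation for a new correction to the background.

It will be proven that, for every null wave, the $Z_r$ can be chosen so that

$$\mathbf DZ_r=0\qquad\text{for all }r.\tag{4.6}$$

Only the top-form part of $Z_r$ contributes to (4.5), and it has ghost number zero and contains no $c$'s. Equation (4.6) says that its BRST variation, and its variation under every local conformal transformation, are total derivatives. These are the Ward identities of a BRST-invariant conformal field theory. A shift of the central charge would appear in $\mathbf DZ_r$ as the unit operator times the cocycle $dz\,\partial c\,\partial^2c$ or its conjugate, so (4.6) excludes this as well.

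## 5. BRST Cohomology at Zero Momentum

Write $Q=Q_0+Q_1$, where $Q_1$ contains one derivative acting on the function of $x$ and $Q_0$ contains none. Let $\mathcal H_0$ and $\mathcal H_1$ be the spaces of left-moving operators of weights zero and one which contain no undifferentiated $x$.

On $\mathcal H_0$, $Q_0=\lambda^\alpha\partial/\partial\theta^\alpha$. Its cohomology is known [23] to consist of the Lorentz representations

$$\mathbf 1\ \ (1),\qquad \mathbf{10}\ \ (\lambda\theta),\qquad \mathbf{16}\ \ (\lambda\theta^2),\qquad \overline{\mathbf{16}}\ \ (\lambda^2\theta^3),\qquad \mathbf{10}\ \ (\lambda^2\theta^4),\qquad \mathbf 1\ \ (\lambda^3\theta^5).\tag{5.1}$$

It will now be shown that $Q_0$ has no cohomology on $\mathcal H_1$. This is expected from the composite $b$ ghost, but that operator has poles in $\lambda$, so a direct argument is needed.

Let $\mathcal R$ be the ring of polynomials on the pure spinor cone. A weight-one ghost operator is locally of the form $\xi^\alpha w_\alpha+\zeta_\alpha\partial\lambda^\alpha$. Here $\xi$ is a vector field on the cone with its origin removed, and $\zeta$ is a one-form when $\xi=0$ [24]. Expand an element of $\mathcal H_1$ in these operators and in $d$, $\Pi$ and $\partial\theta$. The part of $Q_0$ which preserves the number of explicit $\theta$'s acts, up to signs, by

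$$\xi^\alpha w_\alpha\mapsto\xi^\alpha d_\alpha,\qquad \xi^\alpha d_\alpha\mapsto(\lambda\gamma^m\xi)\Pi_m,\qquad s_m\Pi^m\mapsto s_m\lambda\gamma^m\partial\theta,\qquad \zeta_\alpha\partial\theta^\alpha\mapsto\zeta_\alpha\partial\lambda^\alpha.\tag{5.2}$$

The rest of $Q_0$ lowers the number of $\theta$'s, so it suffices to show that (5.2) is exact.

At each $\lambda\neq0$, exactness follows from the geometry of the cone. The kernel of $\xi\mapsto\lambda\gamma^m\xi$ is the tangent space, and its image is the null five-plane $L$ which annihilates $\lambda$. The map $s_m\mapsto s_m\gamma^m\lambda$ has kernel $L$, and its image is the conormal space. To obtain exactness with polynomial coefficients, one must check that the following objects generate all global sections over $\mathcal R$:

- $\lambda\gamma^m\xi$ with constant $\xi$, for the bundle $L$;
- constant vectors, for $\mathbb C^{10}/L$;
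- the vector fields of $N$ and $J$, for the tangent bundle;
- the differentials $d\lambda^\alpha$, for the cotangent bundle.

On the projectivized cone $M=SO(10)/U(5)$, the bundles $L$, $\mathbb C^{10}/L$, $TM$ and $T^*M$ are homogeneous and irreducible. By the Borel-Weil theorem, their sections of any fixed degree in $\lambda$ form an irreducible representation or vanish. Changing the degree by one changes the last Dynkin label by one, and there are no sections when that label is negative.

The sections $\lambda\gamma^m\xi$, the constant vectors, the Lorentz generators and the forms $\lambda\gamma^{mnp}d\lambda$ have labels $[00010]$, $[10000]$, $[01000]$ and $[00100]$. So they are the sections of lowest degree. Their products with $\mathcal R$ are nonzero in every higher degree, and by irreducibility they give all sections.

It remains to pass from $M$ to the cone. A vector field which projects to zero on $M$ is a multiple of the Euler field $J$. A one-form of degree $q$ contracts with the Euler field to give a function $f$ of degree $q$. If $q\neq0$, subtracting $df/q$ leaves a twisted one-form on $M$. If $q=0$, the constant $f$ must vanish, since otherwise the one-form would define a holomorphic connection on a line bundle with nonzero Chern class. This proves that (5.2) is exact.

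The spaces $\mathcal H_0$ and $\mathcal H_1$ are finite-dimensional at each ghost number. So there is a Lorentz-covariant operator $\mathsf H$ of ghost number $-1$ such that

$$\{Q_0,\mathsf H\}=1-\mathcal P,\qquad \mathsf H^2=\mathsf H\mathcal P=\mathcal P\mathsf H=0,\tag{5.3}$$

where $\mathcal P$ projects onto representatives of (5.1). On $\mathcal H_0$, it can be chosen to trade one $\lambda$ for one $\theta$.

For the closed string, (5.3) holds with $\mathcal P=\mathcal P_L\mathcal P_R$ and $\mathsf H=\mathsf H_L+\mathcal P_L\mathsf H_R$. The image of $\mathcal P$ has boost weight at most two, and weight two occurs only in the components $\mathbf{10}\otimes\mathbf{10}$.

## 6. Conformal and BRST Invariance in a Null Wave Background

Suppose that $Z_1,\dots,Z_{r-1}$ satisfy the three conditions of section 4 and are annihilated by $\mathbf D$. Factorization then defines $Z_r$ away from the total diagonal $z_1=\dots=z_r$. Two different splittings of the points give the same answer, since both reduce to the product over their common refinement.

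At each order in $\alpha'$ there are finitely many $xx$ contractions, and the other variables are chiral with poles of finite order. So, using a partition of unity invariant under translations, rotations and dilatations, $Z_r$ can be written in the form required by power counting. A distribution on $\mathbb R^N\setminus\{0\}$ which is homogeneous up to logarithms has an extension to $\mathbb R^N$ with the same property and the same degree [25]. Extend each numerical coefficient in this way, preserving its spin by averaging over rotations, and symmetrize in the points. The resulting $Z_r$ satisfies all three conditions.

The anomaly $\mathcal A_r=\mathbf DZ_r$ vanishes away from the total diagonal and satisfies $\mathbf D\mathcal A_r=0$. Expanding about $z_r$, it is a sum of contact terms, each consisting of derivatives of a delta function, differentials, derivatives of $c$ and $\bar c$, and a local operator. Undifferentiated $c$ and $\bar c$ cancel by translation invariance.

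The delta function has weights $(r-1,r-1)$, and there are at most $r$ factors each of $dz_i$ and $d\bar z_i$. All other factors have non-negative weights. Since the total weights vanish, the local operator has left and right weights at most one. So the results of section 5 apply to all contact terms.

For $r\geq3$, the coefficients of these terms have boost order at least three, and $\mathcal P$ annihilates them. On such contact terms,

$$\{\mathbf D,\mathsf H\}=1+\{Q_1,\mathsf H\}+\{d+Q_c,\mathsf H\}.\tag{6.1}$$

The second term raises the number of derivatives, and the third lowers the ghost number, which is non-negative. So (6.1) is inverted by a geometric series which is finite at each order in $\alpha'$. The inverse commutes with $\mathbf D$, and therefore

$$\mathcal A_r=\mathbf DY_r,\qquad Y_r=\mathsf H\{\mathbf D,\mathsf H\}^{-1}\mathcal A_r.\tag{6.2}$$

The contact term $Y_r$ obeys power counting and spacetime locality. Subtracting its symmetrization from $Z_r$ gives $\mathbf DZ_r=0$. So (4.6) holds for all $r$ once it holds for $r=2$.

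To treat $r=2$, the anomaly will be reduced to a few tensor components. First, integration over $z_1$ maps contact terms to local forms at $z_2$ and commutes with $\mathbf D$. Multiplication by the delta-function two-form $\delta_{12}$ is a right inverse which also commutes with $\mathbf D$.

The kernel of this integration has no cohomology. To see this, let $z=z_1-z_2$ and let $\iota$ be contraction with $z\partial_z+\bar z\partial_{\bar z}$. Then $\{\mathbf D,\iota\}$ is the corresponding Lie derivative plus a term which lowers the form degree. The Lie derivative has eigenvalue $p+q-a-b-2$ on $\partial^a\bar\partial^b\delta^2(z)(dz)^p(d\bar z)^q$, and this vanishes only on $\delta_{12}$. So $\{\mathbf D,\iota\}$ is invertible on the kernel. It is therefore enough to show that $\int_{z_1}\mathcal A_2$ is $\mathbf D$-exact.

Second, the complex of local forms is the product of a left-moving and a right-moving complex, with the same $k_m=\partial_m$ acting in both. The homological perturbation lemma [26] states that a contraction such as (5.3) persists under a perturbation of the differential whenever the geometric series in the perturbation times $\mathsf H$ converges. Here the series converges for the reasons given below (6.1). So each chiral complex is homotopy equivalent to a reduced complex, spanned by (5.1) times

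$$1,\qquad\partial c,\qquad dz\,\partial^2c,\qquad dz\,\partial c\,\partial^2c.$$

All maps and homotopies are Lorentz-covariant power series in $k_m$.

The reduced chiral complex has one vector of degree one. This component is simply the coefficient of $\frac12\lambda\gamma^m\theta$, since corrections from $Q_1\mathsf H$ contain at least two $\theta$'s. There are two vectors of degree two, namely $\partial c\,(\lambda\theta)$ and $(\lambda^2\theta^4)$. By covariance, the reduced differential maps the first vector to each of the others by a power series in $k^2$, up to terms proportional to $k_m$. These series have no constant term, because a constant $a_m$ gives a closed form $V+dz\,U$. Scalars contribute to vectors only through gradients, and spinors do not contribute.

For the closed string, a local form $Y$ of degree two therefore has one vector-vector component $Y_{mn}$, normalized so that $\mathcal V_{mn}=e_{mn}$. A form of degree three has four such components, and

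$$(\mathbf DY)^{(i)}_{mn}=\nu_i(\Box)\,\Box Y_{mn}+\text{gradients},\qquad i=1,\dots,4,\tag{6.3}$$

for some power series $\nu_i$. At boost order two, the gradient terms vanish, as do all components other than the vector-vector ones.

To compute the anomaly, take any two solutions of (3.9), not necessarily null, and write

$$\mathcal V_1(z_1)\mathcal V_2(z_2)=|z|^\kappa\,\Omega,\qquad\kappa=-2k_1\cdot k_2.$$

The factor $|z|^\kappa$ contains the contractions between the two background fields. The form $\Omega$ is the product of a meromorphic left-moving factor and an antimeromorphic right-moving factor. Since $\mathcal V_1\mathcal V_2$ is closed for $z\neq0$,

$$\mathbf D(|z|^t\Omega)=\tfrac12(t-\kappa)\,(\mathbf D\log|z|^2)\,|z|^t\Omega.\tag{6.4}$$

This holds as an identity of distributions for large ${\rm Re}\,t$, and hence after analytic continuation in $t$. The continued distributions have simple poles at $t=0$, whose residues $R$ and $X$ are contact terms:

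$$|z|^t\Omega=\frac Rt+\Sigma(t),\qquad \tfrac12(\mathbf D\log|z|^2)|z|^t\Omega=\frac Xt+\Sigma'(t).$$

On contact terms $-\kappa=\Box$, so (6.4) gives

$$\mathbf DR=\Box X,\qquad \mathbf D\Sigma(t)=X+(t-\kappa)\Sigma'(t).\tag{6.5}$$

Thus $\Sigma(\kappa)$ is an extension of $\mathcal V_1\mathcal V_2$ which is local at each order in $\alpha'$, and its anomaly is $X$.

The distribution $|z|^{t-2}$ has residue $2\pi\delta^2(\sigma)$. So $\int_{z_1}R$ is minus the coefficient of $|z|^{\kappa-2}$ in $U_1\bar U_1(z_1)\mathcal V_2(z_2)$. The relevant left-moving residue follows from the OPEs and the superfield equations $D_\alpha A_\beta+D_\beta A_\alpha=\gamma^m_{\alpha\beta}A_m$ and $QW=-\frac14\mathcal F_{mn}\gamma^{mn}\lambda$. As in [21], it is

$${\rm Res}\;U_1V_2=-A_1^m\partial_mV_2-(\lambda\gamma^mW_1)A_{2m}-Q(W_1^\alpha A_{2\alpha}).\tag{6.6}$$

Insert (4.2) and extract the coefficient of $\frac12\lambda\gamma^m\theta$. The first term gives $-j^{(1)}_m$. The second gives $-j^{(2)}_m-j^{(3)}_m-\chi_1\gamma_m\chi_2$, where $\gamma^n\gamma_m\gamma_n=-8\gamma_m$ was used for the fermions. The third contributes at order $\lambda\theta$ only through $\lambda\gamma^{mnp}\theta$. The total is $-j_m$ of (3.6), and therefore

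$$R_{mn}=-j_m\bar j_n=-S_{mn}.\tag{6.7}$$

Equations (6.3) and (6.5) now determine $\Box X^{(i)}_{mn}$, and the factor of $\Box$ must be canceled. Since $\mathbf D\log|z|^2$ is the sum of a left-moving and a right-moving term, $X^{(i)}_{mn}$ is a sum of products of left-moving and right-moving vectors. By Lorentz covariance and (3.9), each chiral vector is, up to a gradient, a combination of

$$(a_1\cdot k_2)a_{2m},\quad(a_2\cdot k_1)a_{1m},\quad(a_1\cdot a_2)k_{1m},\quad(a_1\cdot k_2)(a_2\cdot k_1)k_{1m},\quad\chi_1\gamma_m\chi_2,\tag{6.8}$$

with coefficients that are power series in $k_1\cdot k_2$. The remaining candidate $\chi_1\gamma_{mnp}\chi_2k_1^nk_2^p$ reduces to the last of these by the Dirac equation.

For Fourier modes with $k_1\cdot k_2\neq0$, the five expressions in (6.8) are linearly independent functions of the polarizations, modulo $(k_1+k_2)_m$. The left and right polarizations can be varied separately. So (6.5) holds coefficient by coefficient, and $\Box=2k_1\cdot k_2$ can be canceled to give

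$$X^{(i)}_{mn}=-\nu_i(\Box)S_{mn}+\text{gradients}.\tag{6.9}$$

Now return to the null wave. Let $\mathcal K$ be the local form obtained from the element of the reduced complex whose only component is $K_{mn}$, and set

$$Z_2=\Sigma(\kappa)+2\,\delta_{12}\,\mathcal K.$$

The factor of two compensates the $1/2!$ in (4.5). By (6.3) and (6.9), the only components of the anomaly allowed by boost order are

$$(\mathcal A_2)^{(i)}_{mn}=\nu_i(\Box)\,\big(2\Box K_{mn}-S_{mn}\big).\tag{6.10}$$

These vanish by the supergravity equation (3.10). The two homotopies above then write $\mathcal A_2$ as $\mathbf D$ of a local covariant contact term, whose symmetrization is subtracted from $Z_2$. This completes the proof of (4.6).

Equation (4.6) also gives a nilpotent BRST operator on the local operators of the interacting theory. Place an operator $O$ at the origin and restrict to $c(0)=\bar c(0)=0$. Let $D_0$ be the flat-space action of $Q+Q_c$ on $O$, which may be multiplied by derivatives of $c$ and $\bar c$ at the origin. The products $O(0)Z_r$ have factorizing extensions $Z_r(O)$ such that

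$$\mathbf DZ_r(O)=\sum_{I\subset\{1,\dots,r\}}\delta_I\,Z_{I'}(D_{|I|}O)\tag{6.11}$$

for suitable maps $D_r$, where $\delta_I$ is the delta-function form which sets the points in $I$ to zero.

To prove this by induction, extend as before. Let $\mathcal B(O)$ be the left side of (6.11) minus all terms on the right except the one in which $I$ contains every point. By factorization and (4.6), $\mathcal B$ is supported at the origin. Applying $\mathbf D$ and using the lower-order identities gives

$$\mathbf D\mathcal B+\mathcal BD_0=-\delta_{\{1,\dots,r\}}\sum_{0<s<r}\binom rsD_sD_{r-s}.$$

So $D_r=\int\mathcal B$ satisfies $\sum_{s=0}^r\binom rsD_sD_{r-s}=0$. The remainder $\mathcal B-\delta_{\{1,\dots,r\}}D_r$ is closed and integrates to zero. It is absorbed into $Z_r(O)$ using the homotopy built from $\iota$, with the dilatation now acting on all the points.

It follows that $\sum_r\epsilon^rD_r/r!$ is nilpotent. No step in the construction of $Z_r(O)$ lowers the ghost number. So this operator consists of a term $Q_\epsilon$ of ghost number one and a term linear in $c$ and $\bar c$, which defines deformed generators $L_j$ and $\bar L_j$ for $j\geq0$. Nilpotency says that $Q_\epsilon^2=0$, that these generators commute with $Q_\epsilon$, and that they obey the Virasoro commutation relations.

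Every null wave has thus been shown to define a conformally invariant and BRST-invariant worldsheet theory. By boost weight, the counterterms with $r\geq3$ vanish in the action at $\theta=\bar\theta=0$, so they do not change the metric or the fluxes. For $r>10$ there are no counterterms at all. For polynomial backgrounds such as (3.11), the derivative expansions terminate, and the result holds at finite $\alpha'$ at each order in $\epsilon$.

The construction is perturbative, and it gives the action recursively rather than in closed form. It does not cover a varying dilaton or the curved compactification manifolds allowed in the hybrid actions of [4]. Including a dilaton $\phi(u)$ would require adding a Fradkin-Tseytlin term to (4.3) and repeating the computation of (6.10). It would also be useful to compute the cohomology of $Q_\epsilon$ in backgrounds such as (3.11), where there is no conserved $P^+$.
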